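# Noncommutative symmetric algebras over noetherian bases: coherence and Beilinson's equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Nyman proved that the noncommutative symmetric algebra of a bimodule over division rings, with symmetric duals and dimensions $(m,n)$ satisfying $mn\ge4$, is coherent. They also showed that its proj category is hereditary and derived equivalent to a triangular matrix ring. We prove coherence and the derived equivalence over arbitrary right noetherian rings, without symmetric duals, and we compute the global dimension exactly. The dimension hypothesis is replaced by a non-degeneracy condition which is also necessary for the equivalences. The proof applies to sheaf bimodules of any rank $(m,n)$ with $mn\ge4$ on smooth varieties. For artinian rings and symmetric duals we determine exactly which noncommutative symmetric algebras are coherent, and we exhibit one that is not.

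## 1. Introduction

Let $R_0,R_1$ be nonzero right noetherian rings, with indices read modulo 2. Modules are right modules, and $\operatorname{mod}R$ is the category of finitely generated ones.

For an $R_0$–$R_1$-bimodule $M$, let $M^{i*}$ ($i\in\mathbb Z$) be its iterated duals: right duals for $i>0$ and left duals for $i<0$. Following [Ny], call $M$ *admissible* if every $M^{i*}$ is finitely generated projective on both sides. It has *symmetric duals* if moreover $M^{**}\cong M$.

For admissible $M$, Van den Bergh's noncommutative symmetric algebra $\mathbb S=\mathbb S^{nc}(M)=\bigoplus_{i\le j}\mathbb S_{ij}$ is the $\mathbb Z$-indexed algebra generated by $\mathbb S_{ii}=R_i$ and $\mathbb S_{i,i+1}=M^{i*}$. Its relations are the images of the units $R_i\to M^{i*}\otimes M^{(i+1)*}$. Let $\varepsilon_i$ be the identity of $\mathbb S_{ii}$.

The algebra $\mathbb S$ is *coherent* if its finitely presented graded modules are closed under kernels. In that case $\operatorname{cohproj}\mathbb S$ is their quotient by the modules that vanish in large degrees. Put
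$$A_M=\begin{pmatrix}R_0&M\\0&R_1\end{pmatrix}.$$

### Previous results

Chan and Nyman [CN2, Theorem 5.4] assume that $R_0,R_1$ are division rings, that $M$ has symmetric duals, and that its left and right dimensions satisfy $mn\ge4$. They prove that $\mathbb S$ is coherent, that $D^b(\operatorname{cohproj}\mathbb S)\simeq D^b(\operatorname{mod}A_M)$, and that $\operatorname{cohproj}\mathbb S$ is hereditary. This extends work of Piontkovski [Pi] and Minamoto [Mi1, Mi2], and their own paper [CN1].

Ryder [Ry, Theorem 7.3 and Corollary 7.5] has since extended coherence and the derived equivalence to representation-infinite species on more general quivers. His base rings are still division rings.

Over smooth varieties, $\mathbb S$ is noetherian for sheaf bimodules of rank $(2,2)$ by Van den Bergh [VdB], and of rank $(4,1)$ by de Thanhoffer de Völcsey and Presotto [TP]. For derived categories in these ranks see [MOU], [TP], and the work of Mori described in the introduction of [VdB]. In higher rank noetherianity fails, already for $M=k^3$ over a field $k$. I know of no earlier general coherence theorem for higher rank sheaf bimodules, or for bimodules over noetherian rings.

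### New results

Call an admissible bimodule $M$ **non-degenerate** if
$$X\otimes_{R_i}\mathbb S_{ij}\ne0\qquad\text{for all } i\le j \text{ and all } 0\neq X\in\operatorname{mod}R_i .$$

**Theorem A.** *Let $R_0,R_1$ be right noetherian and let $M$ be non-degenerate.*

1. *$\mathbb S$ is coherent.*
2. *For every $i$ there is a triangle equivalence $D^b(\operatorname{mod}A_{M^{i*}})\simeq D^b(\operatorname{cohproj}\mathbb S)$. It sends $(X\ \ X\otimes M^{i*})$ to $X\otimes\varepsilon_i\mathbb S$, and $(0\ \ Y)$ to $Y\otimes\varepsilon_{i+1}\mathbb S$.*
3. *$\operatorname{gldim}\operatorname{cohproj}\mathbb S=1+\max(\operatorname{r.gldim}R_0,\operatorname{r.gldim}R_1)$, the value $\infty$ being allowed.*

No ground field, finite global dimension or periodicity of duals is assumed. Non-degeneracy is necessary for (2): if $X\otimes\mathbb S_{ij}=0$, then $X\otimes\varepsilon_i\mathbb S$ is zero in $\operatorname{cohproj}\mathbb S$.

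Non-degeneracy can be tested numerically (Section 5). This gives the following.

**Corollary B.**

1. *The conclusions of Theorem A hold if $M$ is admissible, each $M^{l*}$ is free of rank $r_l$ on the left, and $r_lr_{l+1}\ge4$ for all $l$.*
2. *Over semisimple rings, $\mathbb S$ is coherent for every admissible $M$. Over division rings, the conclusions of Theorem A hold if and only if $\mathbb S_{ij}\neq0$ for all $i\le j$.*
3. *Let $\mathbb X_0,\mathbb X_1$ be smooth varieties of dimension $d$ over a field, and let $\mathcal M$ be a locally free sheaf bimodule of rank $(m,n)$ with $mn\ge4$. Then $\mathbb S(\mathcal M)$ is coherent and $\operatorname{cohproj}\mathbb S(\mathcal M)$ has global dimension $d+1$. Its bounded derived category has a semiorthogonal decomposition with components $D^b(\operatorname{coh}\mathbb X_0)$ and $D^b(\operatorname{coh}\mathbb X_1)$.*

The theorem of Chan and Nyman is the case of (1) in which the rings are division rings and $M^{**}\cong M$.

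Over artinian rings there is a converse to the coherence theorem. Call $M$ *nilpotent* if $\mathbb S_{ij}=0$ for $j-i\gg0$.

**Theorem C.** *Let $R_0,R_1$ be right artinian, let $M$ have symmetric duals, and suppose that $A_M$ is indecomposable as a ring. Then $\mathbb S$ is coherent if and only if $M$ is non-degenerate or nilpotent.*

Section 7 gives a 7-dimensional bimodule with symmetric duals for which $\mathbb S$ is not coherent. It also shows that "noetherian" cannot be weakened to "coherent" in Theorem A.

### Method

The proof in [CN2] uses that $A_M$ is hereditary and artinian and has a canonical complex. We work directly with graded modules instead. The main observation, Lemma 2.1, is that a failure of exactness in an Euler complex propagates backwards to a bounded submodule that is visible in one fixed degree. The ascending chain condition in that single degree then bounds all such failures.

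Several ingredients are borrowed. The functors $\operatorname{Ind}_i$ below iterate the reflection functors of [BGP]. Deducing coherence from eventual exactness is the idea of Minamoto's criterion [Mi3]. Comparing derived categories through a common subcategory comes from tilting theory [HRS, BV]. Continuants attached to chains of adjoint functors appear in [DKS, CE].

## 2. Adjoint chains

An *adjoint chain* consists of essentially small abelian categories $\mathcal C_0,\mathcal C_1$, indexed modulo 2, and additive functors $F_l:\mathcal C_l\to\mathcal C_{l+1}$ ($l\in\mathbb Z$) with adjunctions $F_l\dashv F_{l+1}$. Each $F_l$ has both adjoints, so it is exact.

A *module* $N$ is a sequence of objects $N_l\in\mathcal C_l$ with maps $\mu_l:F_lN_l\to N_{l+1}$ such that $\mu_{l+1}\alpha_l=0$. Here $\alpha_l:N_l\to F_{l+1}N_{l+1}$ is adjoint to $\mu_l$. Morphisms are sequences of maps commuting with the $\mu_l$, or equivalently with the $\alpha_l$. Modules form an abelian category, with kernels and cokernels computed degreewise. We call $N$ *bounded* if $N_l=0$ for $l\gg0$. The truncation $N_{\ge i}$ is a submodule of $N$.

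An admissible bimodule gives a chain with $\mathcal C_l=\operatorname{mod}R_l$ and $F_l=-\otimes M^{l*}$. The map $\mu_{l+1}\alpha_l$ is then the action of the defining relation of $\mathbb S$. So modules are exactly the graded $\mathbb S$-modules with finitely generated components. The same holds for sheaf bimodules, with $\mathcal C_l=\operatorname{coh}\mathbb X_l$.

Every module has *Euler complexes*
$$0\to N_l\xrightarrow{\alpha_l}F_{l+1}N_{l+1}\xrightarrow{\mu_{l+1}}N_{l+2}\to0 .$$
We call $N$ *exact at $l$* if this complex is exact. It is *right exact at $l$* if $\mu_{l+1}$ is a cokernel of $\alpha_l$, and *left exact at $l$* if $\alpha_l$ is a kernel of $\mu_{l+1}$. Put $Z_l(N)=\ker\alpha_l$. We use three elementary facts.

- **(E1)** If two terms of a short exact sequence of modules are exact at $l$, so is the third.
- **(E2)** The cokernel of a morphism between modules right exact at $l$ is right exact at $l$.
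- **(E3)** If $B\subseteq N$ is a nonzero bounded submodule with top degree $l$, then $0\ne B_l\subseteq Z_l(N)$.

**Duality.** The categories $\mathcal C_{-l}^{op}$ and functors $F_{-l}^{op}$ form another adjoint chain. A module $N$ gives a module $(N_{-l})_l$ over it, with $\alpha$ and $\mu$ interchanged. So statements about general chains can be dualized.

**Induced modules.** Let $\mathcal A_i$ be the abelian category of triples $(U,V,\mu)$ with $U\in\mathcal C_i$, $V\in\mathcal C_{i+1}$ and $\mu:F_iU\to V$. For rings, $\mathcal A_i=\operatorname{mod}A_{M^{i*}}$.

The restriction $\rho_iN=(N_i,N_{i+1},\mu_i)$ has a left adjoint $\operatorname{Ind}_i$. The module $\operatorname{Ind}_ia$ is zero below degree $i$, equals $a$ in degrees $i$ and $i+1$, and is continued by $N_{l+2}=\operatorname{coker}\alpha_l$ for $l\ge i$. The adjunction follows from the universal property of these cokernels. If $N$ is right exact at all $l\ge i$, then $N_{\ge i}=\operatorname{Ind}_i\rho_iN$.

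For $X\in\mathcal C_i$ put
$$P_iX=\operatorname{Ind}_{i-1}(0,X,0)=\operatorname{Ind}_i(X,F_iX,\mathrm{id}).$$
It is right exact at all $l\ge i-1$. Dually, for $Y\in\mathcal C_j$, let $I_jY$ be the module that is zero above degree $j$, equals $Y$ in degree $j$, and is left exact at all $l\le j-1$. Then
$$\operatorname{Hom}(P_iX,N)=\operatorname{Hom}(X,N_i),\qquad \operatorname{Hom}(N,I_jY)=\operatorname{Hom}(N_j,Y).$$

Set $E_{ij}X=(P_iX)_j$ and $G_{ij}Y=(I_jY)_i$. Computing $\operatorname{Hom}(P_iX,I_jY)$ in two ways shows that $E_{ij}\dashv G_{ij}$. For rings, $P_iX=X\otimes\varepsilon_i\mathbb S$ and $E_{ij}X=X\otimes\mathbb S_{ij}$.

The maps $\mu_l$ of $P_iX$ are epimorphisms for $l\ge i$. Hence there are epimorphisms
$$E_{jl}E_{ij}X\twoheadrightarrow E_{il}X\qquad(i\le j\le l).\tag{2.1}$$

**Lemma 2.1.** *Let $i\le j$, let $N$ be left exact at all $l$ with $i\le l<j$, and put $Y=Z_j(N)$. Then $(I_jY)_{\ge i}$ embeds in $N$.*

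*Proof.* Let $f_l=0$ for $l>j$, and let $f_j:Y\to N_j$ be the inclusion. These maps commute with $\alpha_j$, because $\alpha_j$ vanishes on $Y$.

Let $i\le l<j$. Suppose that monomorphisms $f_{l+1},f_{l+2}$ commuting with $\alpha_{l+1}$ have been constructed. They also commute with $\mu_{l+1}$. So the monomorphism $F_{l+1}f_{l+1}$ restricts to a monomorphism between the kernels of the two maps $\mu_{l+1}$. These kernels are $(I_jY)_l$ and $N_l$. This defines a monomorphism $f_l$ commuting with $\alpha_l$, and we conclude by descending induction. ∎

Let $h\in\{1,2,\dots,\infty\}$ be the infimum of the $n\ge0$ such that some $E_{i,i+n}$ kills a nonzero object. The chain is *non-degenerate* if $h=\infty$. For rings this is the definition in Section 1.

**Lemma 2.2.**

1. *$h$ is also the infimum of the $n\geq0$ such that some $G_{i,i+n}$ kills a nonzero object.*
2. *$P_iX$ is exact at $l$ whenever $i-1\le l\le i+h-2$.*
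3. *$E_{ij}$ and $G_{ij}$ are exact functors whenever $0\le j-i\le h$.*

*Proof.* Let $h'$ be the infimum in (1). Suppose $j\ge i-1$ is the first index at which $P_iX$ is not exact. Then $Y=Z_j(P_iX)\ne0$. Lemma 2.1 embeds $G_{i-1,j}Y$ in $(P_iX)_{i-1}=0$, so $j-i+1\ge h'$. This proves (2) with $h'$ in place of $h$.

Suppose $h<h'$, and choose $i$ and $X\ne0$ with $E_{i,i+h}X=0$. We have just shown that $P_iX$ is exact at $i+h-1$. So $E_{i,i+h-1}X$ embeds in $F_{i+h}E_{i,i+h}X=0$, contrary to the definition of $h$. Thus $h\ge h'$, and $h'\ge h$ by duality. This proves (1) and (2).

For $i-1\le l\le i+h-2$ we now have exact sequences of functors
$$0\to E_{il}\to F_{l+1}E_{i,l+1}\to E_{i,l+2}\to0.\tag{2.2}$$
Since $E_{i,i-1}=0$ and $E_{ii}=\mathrm{id}$, induction and the nine lemma give (3) for $E$. The statement for $G$ is dual. ∎

**Lemma 2.3.** *Let $N$ be right exact at all $l\ge i$. Then $N$ is exact at all $l\ge i$ in either of the following cases.*

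1. *The chain is non-degenerate, and every bounded submodule of $N$ vanishes in degree $i$.*
2. *The categories $\mathcal C_l$ are semisimple, and every bounded submodule of $N$ vanishes in degrees $i$ and $i+1$.*

*Proof.* Otherwise take the least $j\ge i$ with $Y=Z_j(N)\ne0$. By Lemma 2.1, $(I_jY)_{\ge i}$ is a bounded submodule of $N$.

In case (1) we get $G_{ij}Y=0$, contradicting Lemma 2.2(1).

In case (2) we get $\rho_iI_jY=0$. Since $N_{\ge i}=\operatorname{Ind}_i\rho_iN$, it follows that
$$\operatorname{Hom}(N_j,Y)=\operatorname{Hom}(N_{\ge i},I_jY)=0.$$
This is impossible, because $Y$ is a nonzero direct summand of $N_j$. ∎

## 3. Coherence

A module is *finitely presented* if it is the cokernel of a morphism between finite direct sums of modules $P_iX$. For right noetherian rings this is the usual notion, because $P_iR_i=\varepsilon_i\mathbb S$ and $P_i$ is right exact.

**Lemma 3.1.** *$N$ is finitely presented if and only if $N_l=0$ for $l\ll0$ and $N$ is right exact at all $l\gg0$.*

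*Proof.* Necessity follows from (E2). Conversely, choose $a\le b$ such that $N_l=0$ for $l<a$ and $N$ is right exact at all $l\ge b$. A morphism $N\to N'$ is then the same as a family $f_l:N_l\to N'_l$ ($a\le l\le b+1$) with $f_{l+1}\mu_l=\mu'_lF_l(f_l)$ for $a\le l\le b$. By Yoneda's lemma, $N$ is the cokernel of a morphism
$$\bigoplus_{l=a}^{b}P_{l+1}F_lN_l\longrightarrow\bigoplus_{l=a}^{b+1}P_lN_l .\qquad∎$$

Call the chain *noetherian* if all objects of $\mathcal C_0$ and $\mathcal C_1$ are noetherian.

**Theorem 3.2.** *Consider a noetherian chain which is non-degenerate, or whose categories are semisimple. Then every finitely presented module is exact at all $l\gg0$, and finitely presented modules are closed under kernels and cokernels.*

*Proof.* Let $N$ be right exact at all $l\ge i$. Since $N_i$ and $N_{i+1}$ are noetherian, we can choose a bounded submodule $B\subseteq N$ for which $\rho_iB$ is maximal. Put
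$$N'=\operatorname{coker}(\operatorname{Ind}_i\rho_iB\to N).$$
By (E2), $N'$ is right exact at all $l\ge i$. The kernel of $N\to N'$ lies in $B$, so it is bounded. It agrees with $B$ in degrees $i$ and $i+1$.

A bounded submodule of $N'$ therefore has bounded preimage in $N$. By maximality of $\rho_iB$, that submodule vanishes in degrees $i$ and $i+1$. Lemma 2.3 shows that $N'$ is exact at all $l\ge i$. As $N$ and $N'$ agree in large degrees, $N$ is exact at all $l\gg0$.

Now let $f$ be a morphism of finitely presented modules. Its cokernel is finitely presented by (E2) and Lemma 3.1. So its source, target and cokernel are exact at all $l\gg0$. By (E1) the same holds for its image, and then for its kernel. The kernel is finitely presented by Lemma 3.1. ∎

This proves Theorem A(1) and the first assertion of Corollary B(2).

## 4. The derived equivalence

In this section the chain is noetherian and non-degenerate, and its categories are nonzero. Let $\mathcal H$ be the quotient of the abelian category of finitely presented modules by the Serre subcategory of bounded ones. Let $\pi$ be the quotient functor. Thus
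$$\operatorname{Hom}_{\mathcal H}(\pi N,\pi N')=\varinjlim_n\operatorname{Hom}(N_{\ge n},N'_{\ge n}).$$

Let $\mathcal E_i$ be the category of modules that vanish below degree $i$ and are exact at all $l\ge i$. By Lemma 2.2 it contains all modules $P_iX$ and $P_{i+1}Y$.

The functor $\rho_i:\mathcal E_i\to\mathcal A_i$ is fully faithful, because $N=\operatorname{Ind}_i\rho_iN$ for $N\in\mathcal E_i$. The functor $\pi:\mathcal E_i\to\mathcal H$ is also fully faithful. Indeed $N_{n-1}=\ker\mu_n$ for $n>i$, so a morphism defined in degrees $\ge n$ extends uniquely to degree $n-1$.

Let $\mathcal H_i$ be the essential image of $\mathcal E_i$ in $\mathcal H$. Truncation shows that $\mathcal H_i\subseteq\mathcal H_{i+1}$. Theorem 3.2 shows that $\mathcal H=\bigcup_i\mathcal H_i$.

**Lemma 4.1.** *A bounded complex $N^\bullet$ in $\mathcal E_i$ is acyclic in $\mathcal A_i$ if and only if it is acyclic in $\mathcal H$.*

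*Proof.* For $l\ge i$ there is an exact sequence of complexes
$$0\to N_l^\bullet\to F_{l+1}N_{l+1}^\bullet\to N_{l+2}^\bullet\to0.$$
Hence $N_l^\bullet$ and $N_{l+1}^\bullet$ are both acyclic if and only if $N_{l+1}^\bullet$ and $N_{l+2}^\bullet$ are. Acyclicity in $\mathcal A_i$ is this condition for $l=i$. Acyclicity in $\mathcal H$ is this condition for $l\gg0$. ∎

Let $V\in\mathcal C_{n-1}$. Exactness of $P_{n-1}V$ at $n-1$ gives an exact sequence in $\mathcal A_n$:
$$0\to(0,V,0)\to(F_{n-1}V,\,F_nF_{n-1}V,\,\mathrm{id})\to\rho_nP_{n-1}V\to0 .$$
Applying $\operatorname{Ind}_n$ gives a complex in $\mathcal E_n$. By Lemma 4.1 we obtain an exact sequence
$$0\to\pi P_{n+1}V\to\pi P_nF_{n-1}V\to\pi P_{n-1}V\to0\tag{4.1}$$
in $\mathcal H$. Its epimorphism is induced by the identity of $F_{n-1}V$.

**Lemma 4.2.**

1. *The essential image of $\mathcal E_i$ in $\mathcal A_i$ is closed under subobjects, and every object of $\mathcal A_i$ is a quotient of one of its objects.*
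2. *$\mathcal H_i$ is closed under quotients in $\mathcal H$, and every object of $\mathcal H$ embeds in an object of $\mathcal H_i$.*

*Proof.* (1) Let $N\in\mathcal E_i$ and $a\subseteq\rho_iN$. By (E3), $N$ has no nonzero bounded submodule. So the morphism $\operatorname{Ind}_ia\to N$ kills every bounded submodule of $\operatorname{Ind}_ia$. This morphism is injective in degree $i$, so those submodules vanish in degree $i$. Lemma 2.3 gives $\operatorname{Ind}_ia\in\mathcal E_i$. Finally, $(U,V,\mu)$ is a quotient of $\rho_i(P_iU\oplus P_{i+1}V)$.

(2) Let $\pi N\to\pi N'$ be an epimorphism, with $N\in\mathcal E_i$ and $N'\in\mathcal E_n$ for some $n>i$. It comes from a morphism $f:N_{\ge n}\to N'$ which is an epimorphism in large degrees.

Put $C=\operatorname{coker}(\mu'_n:F_nN'_n\to N'_{n+1})$. Applying the right exact functor $\operatorname{Ind}_n$ to the epimorphism $\rho_nN'\to(0,C,0)$ gives an epimorphism $g:N'\to P_{n+1}C$. The composite $gf$ vanishes in degree $n$. The maps $\mu_l$ of $N$ are epimorphisms for $l\ge i+1$, so $gf=0$. Hence $P_{n+1}C$ is bounded, and $C=0$ by non-degeneracy.

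We can therefore extend $N'$ to an object of $\mathcal E_{n-1}$ by putting $N'_{n-1}=\ker\mu'_n$. Repeating this gives $\pi N'\in\mathcal H_i$.

For the last assertion, let $N\in\mathcal E_n$. It is a quotient of $Q=P_nN_n\oplus P_{n+1}N_{n+1}$. By (4.1), $\pi Q$ embeds in
$$\pi P_n(N_n\oplus F_{n-1}N_{n+1})\in\mathcal H_{n-1}.$$
The pushout along $\pi Q\to\pi N$ embeds $\pi N$ in a quotient of this object. That quotient lies in $\mathcal H_{n-1}$ by what we just proved. Repeat until $\mathcal H_i$ is reached. ∎

We use the following standard fact and its dual [KS, Proposition 13.2.2]. Let $\mathcal J$ be a full additive subcategory of an abelian category $\mathcal B$. Suppose that $\mathcal J$ is closed under quotients and that every object of $\mathcal B$ embeds in an object of $\mathcal J$. Then the natural functor
$$K^b(\mathcal J)/\{\text{complexes acyclic in }\mathcal B\}\longrightarrow D^b(\mathcal B)$$
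is a triangle equivalence.

**Theorem 4.3.** *For each $i$ there is a triangle equivalence $D^b(\mathcal A_i)\simeq D^b(\mathcal H)$ sending $\rho_iN$ to $\pi N$, naturally in $N\in\mathcal E_i$. The category $D^b(\mathcal H)$ has a semiorthogonal decomposition with components $D^b(\mathcal C_0)$ and $D^b(\mathcal C_1)$. Moreover*
$$\operatorname{gldim}\mathcal H=1+\max(\operatorname{gldim}\mathcal C_0,\operatorname{gldim}\mathcal C_1).$$

*Proof.* By Lemma 4.2 and the standard fact, both derived categories are Verdier quotients of $K^b(\mathcal E_i)$. By Lemma 4.1 they are quotients by the same subcategory. This gives the equivalence.

Define exact functors into $\mathcal A_i$ by $\lambda U=(U,F_iU,\mathrm{id})$ and $\iota V=(0,V,0)$. They are left adjoint to the two exact component functors, and these adjunctions pass to bounded derived categories. In particular, for $a'=(U',V',\mu')$,
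$$\operatorname{Ext}^p(\lambda U,a')=\operatorname{Ext}^p(U,U'),\qquad\operatorname{Ext}^p(\iota V,a')=\operatorname{Ext}^p(V,V').\tag{4.2}$$
Every $a=(U,V,\mu)$ fits in an exact sequence
$$0\to\iota F_iU\to\lambda U\oplus\iota V\to a\to0.\tag{4.3}$$
The adjunctions show that $\lambda$ and $\iota$ are fully faithful on bounded derived categories, and that there are no nonzero morphisms from the image of $\lambda$ to that of $\iota$. By (4.3) the two images generate. This gives the semiorthogonal decomposition.

Let $d$ be the maximum in the statement. By (4.2) and (4.3), $\operatorname{gldim}\mathcal A_i\le d+1$ for every $i$. Any two objects of $\mathcal H$ lie in a common $\mathcal H_i$. Their Ext groups are then Ext groups between objects of $\mathcal A_i$. So $\operatorname{gldim}\mathcal H\le d+1$.

For the reverse inequality let $X,Y\in\mathcal C_i$. By (4.1), $\pi P_{i+2}Y[1]$ is the cone of $\pi P_{i+1}F_iY\to\pi P_iY$. In $D^b(\mathcal A_i)$ this morphism becomes the inclusion $\iota F_iY\to\lambda Y$, whose cokernel is $(Y,0,0)$. So (4.2) gives
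$$\operatorname{Ext}^{p+1}_{\mathcal H}(\pi P_iX,\pi P_{i+2}Y)\cong\operatorname{Ext}^p_{\mathcal C_i}(X,Y).$$
Taking $i=0,1$ yields $\operatorname{gldim}\mathcal H\ge d+1$. ∎

For a right noetherian ring $R$ we have $\operatorname{gldim}(\operatorname{mod}R)=\operatorname{r.gldim}R$. This completes the proof of Theorem A.

## 5. Numerical tests for non-degeneracy

Given positive integers $r_l$ ($l\in\mathbb Z$), define the continuants
$$s_{i,i-1}=0,\qquad s_{ii}=1,\qquad s_{i,l+1}=r_ls_{il}-s_{i,l-1}\quad(l\ge i).$$

**Lemma 5.1.** *If $r_lr_{l+1}\ge4$ for all $l$, then $s_{ij}>0$ for all $i\le j$.*

*Proof.* We show inductively that $t_l=s_{i,l+1}/s_{il}$ is defined and is at least $r_l/2$. First, $t_i=r_i$. For $l>i$,
$$t_l=r_l-1/t_{l-1}\ge r_l-2/r_{l-1}\ge r_l/2.\qquad∎$$

**Proposition 5.2.** *Consider either of the following chains.*

1. *The chain of an admissible bimodule $M$ over right noetherian rings, where each $M^{l*}$ is free of rank $r_l$ on the left.*
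2. *A chain with $\mathcal C_l=\operatorname{coh}\mathbb X_l$, where $\mathbb X_0,\mathbb X_1$ are nonempty schemes of finite type over a field $k$, and $F_l$ is the tensor product with a coherent sheaf bimodule that is locally free of rank $r_l$ on the left.*

*The chain is non-degenerate if and only if $s_{ij}>0$ for all $i\le j$.*

*Proof.* (1) Let $0\le j-i\le h$. By Lemma 2.2(3), $\mathbb S_{ij}$ is a flat left $R_i$-module. Evaluating (2.2) at $R_i$ gives exact sequences of left modules
$$0\to\mathbb S_{il}\to\mathbb S_{i,l+1}^{\oplus r_{l+1}}\to\mathbb S_{i,l+2}\to0\qquad(i-1\le l\le i+h-2).$$
By induction, $\mathbb S_{ij}$ is finitely presented and flat, hence projective. Its class in $K_0$ is $s_{ij}[R_i]$.

Right noetherian rings are stably finite, and this condition is left–right symmetric. So $s_{ij}\le0$ forces $\mathbb S_{ij}=0$. Hence $h=\infty$ implies that all $s_{ij}$ with $i\le j$ are positive.

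Suppose $h<\infty$. Choose $X\ne0$ with $X\otimes\mathbb S_{ij}=0$, where $j=i+h$. Let $\mathfrak t$ be the trace ideal of the projective left module $\mathbb S_{ij}$. Then $X\mathfrak t=0$, so $\mathfrak t\ne R_i$. Also $\mathfrak t\mathbb S_{ij}=\mathbb S_{ij}$. Reducing modulo $\mathfrak t$ gives $s_{ij}[R_i/\mathfrak t]=0$ in $K_0(R_i/\mathfrak t)$. The nonzero right noetherian ring $R_i/\mathfrak t$ has invariant basis number, so $s_{ij}=0$.

(2) Let $T$ be a sheaf of finite length. A sheaf bimodule has support finite over both factors, so $F_lT$ has finite length. The projection formula gives $\dim_kH^0(F_lT)=r_l\dim_kH^0(T)$. By (2.2), $E_{ij}T$ has finite length and
$$\dim_kH^0(E_{ij}T)=s_{ij}\dim_kH^0(T)\qquad(0\le j-i\le h).$$
If $h=\infty$, this forces $s_{ij}>0$. If $h<\infty$, some $E_{i,i+h}$ kills a nonzero coherent sheaf. Being right exact, it also kills a simple quotient of that sheaf. Hence $s_{i,i+h}=0$. ∎

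*Proof of Corollary B.* Part (1) follows from Lemma 5.1, Proposition 5.2 and Theorem A. For (2), coherence was proved in Theorem 3.2. Over division rings, non-degeneracy means exactly that all $\mathbb S_{ij}$ with $i\le j$ are nonzero.

For (3), we use the following result of Van den Bergh [VdB, Section 3]. Between smooth varieties of the same dimension, a locally free sheaf bimodule has locally free left and right duals. They induce the adjoint functors, and dualizing interchanges the left and right ranks. We thus get a noetherian adjoint chain whose ranks $r_l$ alternate between $m$ and $n$. It is non-degenerate by Lemma 5.1 and Proposition 5.2. Now apply Theorems 3.2 and 4.3, with $\operatorname{gldim}\operatorname{coh}\mathbb X_l=d$. ∎

There is a similar test when all objects of $\mathcal C_0,\mathcal C_1$ have finite length and $F_{l+2}\cong F_l$ for all $l$. The functors then induce a single endomorphism $\Phi$ of $K_0(\mathcal C_0)\oplus K_0(\mathcal C_1)$. Define polynomials by $u_{-1}=0$, $u_0=1$ and $u_{n+1}(t)=tu_n(t)-u_{n-1}(t)$. By (2.2),
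$$[E_{i,i+n}X]=u_n(\Phi)[X]\qquad(0\le n\le h).\tag{5.1}$$
An object of finite length is zero exactly when its class is zero. So such a chain is non-degenerate if and only if no $u_n(\Phi)$ with $n\ge0$ kills the class of a simple object.

## 6. Proof of Theorem C

If $M$ is non-degenerate, Theorem A applies. If $M$ is nilpotent, the finitely presented modules are exactly the modules with finitely many nonzero components, and these are closed under kernels.

Conversely, assume that $\mathbb S$ is coherent. Here the objects of $\mathcal C_l=\operatorname{mod}R_l$ have finite length, there are finitely many simple objects, and $F_{l+2}\cong F_l$.

Call a pair $\mathcal K=(\mathcal K_0,\mathcal K_1)$ of Serre subcategories *stable* if $F_l\mathcal K_l\subseteq\mathcal K_{l+1}$ for all $l$. For a stable pair, the functors, units and counits descend to the quotients $\bar{\mathcal C}_l=\mathcal C_l/\mathcal K_l$. This gives an adjoint chain, whose functors we mark with a bar. The exact quotient functor $q$ commutes with $F_l$, $P_i$ and $E_{ij}$.

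Call a stable pair *nilpotent* if there is $b\geq0$ with $E_{i,i+b}\mathcal K_i=0$ for all $i$. There are only finitely many Serre subcategories, so we may fix a maximal nilpotent stable pair $\mathcal K$, with bound $b$.

**Step 1: the quotient chain is non-degenerate.**

Suppose its invariant $h$ is finite. By Lemma 2.2(3), the kernel of $\bar E_{i,i+h}$ is a Serre subcategory. By (5.1) it consists of the objects whose class is killed by $u_h(\Phi)$. So it depends only on the parity of $i$. Since $\Phi$ commutes with $u_h(\Phi)$, these kernels form a stable pair, and this pair is nonzero.

Its preimage $\mathcal K'$ is a stable pair strictly containing $\mathcal K$. For $X\in\mathcal K'_i$ we have $E_{i,i+h}X\in\mathcal K_{i+h}$, so $E_{i,i+h+b}X=0$ by (2.1). This contradicts maximality.

It now suffices to show that $\mathcal K$ is zero or is all of $(\mathcal C_0,\mathcal C_1)$.

**Step 2: Euler complexes of projectives.**

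Choose idempotents $e_l\in R_l$ with $\mathcal K_l=\{X:Xe_l=0\}$. Then $\bar{\mathcal C}_l=\operatorname{mod}e_lR_le_l$ and $qX=Xe_l$. The functor $q$ has the left adjoint $q_!=-\otimes_{e_lR_le_l}e_lR_l$, and $qq_!\cong\mathrm{id}$.

Let $\mathcal P_l=\operatorname{add}(e_lR_l)$. It consists of the projectives $Q$ with $\operatorname{Hom}(Q,\mathcal K_l)=0$. The functors $q$ and $q_!$ identify it with the category of projectives of $\bar{\mathcal C}_l$. We have $F_l\mathcal P_l\subseteq\mathcal P_{l+1}$, since the right adjoint $F_{l+1}$ is exact and preserves $\mathcal K$.

We claim that, for $Q\in\mathcal P_i$, the Euler complexes of $P_iQ$ at all $l\ge i$ are split exact.

In the quotient chain, $\bar E_{il}$ has the exact right adjoint $\bar G_{il}$, by Step 1 and Lemma 2.2. So it preserves projectives. The Euler complexes of $\bar P_i(qQ)$ at $l\ge i$ are exact by Lemma 2.2, and therefore split.

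Now $E_{ii}Q$ and $E_{i,i+1}Q$ lie in $\mathcal P_i$ and $\mathcal P_{i+1}$. Suppose $E_{il}Q\in\mathcal P_l$ and $E_{i,l+1}Q\in\mathcal P_{l+1}$. Then $\alpha_l$ is a morphism in $\mathcal P_l$ whose image under $q$ is a split monomorphism. So $\alpha_l$ is a split monomorphism, and its cokernel $E_{i,l+2}Q$ lies in $\mathcal P_{l+2}$. The claim follows by induction.

**Step 3: for $Y\in\bar{\mathcal C}_i$, the module $P_iq_!Y$ is exact at all $l\ge i$.**

Fix $i$. For $l\ge i$, let $T_p^l$ be the $p$-th left derived functor of $E_{il}q_!:\bar{\mathcal C}_i\to\mathcal C_l$. Applying $q_!$ to a projective resolution of $Y$ gives a complex $Q_\bullet$ in $\mathcal P_i$, and
$$T_p^lY=H_p(P_iQ_\bullet)_l.$$

By coherence, the module $H=H_1(P_iQ_\bullet)$ is finitely presented. Its components lie in $\mathcal K$, because the functors $\bar E_{il}$ are exact. By the proof of Lemma 3.1, $H$ is a quotient of a finite sum of modules $P_lH_l$. Since $\mathcal K$ is nilpotent, $H$ is bounded. Thus $T_1^lY=0$ for $l\gg0$.

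There are finitely many simple objects, and $T_1^l$ is half exact. So there is $l_0$ such that $T_1^l=0$ as a functor for all $l\ge l_0$. Dimension shifting gives $T_p^l=0$ for all $p\ge1$ and $l\ge l_0$.

By Step 2, the Euler complexes of $P_iQ_\bullet$ are short exact sequences of complexes. They give long exact sequences
$$\cdots\to T_{p+1}^{l+2}Y\to T_p^lY\to F_{l+1}T_p^{l+1}Y\to T_p^{l+2}Y\to\cdots .$$
Descending induction on $l$ yields $T_p^l=0$ for all $p\ge1$ and $l\ge i$. The terms with $p=0$ then form the required short exact sequences.

**Step 4: there are no extensions between simple modules inside and outside $\mathcal K$.**

Let $Y\in\bar{\mathcal C}_i$ be simple. Put $L=q_!Y$ and $N=P_iL$. By Step 3 and (E3), $N$ has no nonzero bounded submodule. A subobject $X\subseteq N_l$ with $X\in\mathcal K_l$ generates a bounded submodule, namely the image of $P_lX$. Hence no $N_l$ has a nonzero subobject in $\mathcal K_l$.

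In particular $L=N_i$ has no such subobject. By adjunction it has no nonzero quotient in $\mathcal K_i$. As $qL=Y$ is simple, $L$ is simple. Every simple $L'\notin\mathcal K_i$ arises this way, because the counit $q_!qL'\to L'$ is nonzero.

Let $X\in\mathcal K_i$ be simple. There is a projective presentation $Q_1\to Q_0\to L\to0$ with $Q_0,Q_1\in\mathcal P_i$. Since $\operatorname{Hom}(Q_1,X)=0$, we get $\operatorname{Ext}^1(L,X)=0$.

Suppose there is a non-split extension $0\to L\to W\to X\to0$. Then $W$ has no nonzero subobject in $\mathcal K_i$. By stability, the largest subobjects of the $(P_iW)_l$ that lie in $\mathcal K_l$ form a submodule of $P_iW$. Let $N'$ be the quotient. Then $N'_i=W$, and no $N'_l$ has a nonzero subobject in $\mathcal K_l$.

The morphism $N\to N'$ becomes an isomorphism under $q$. Its kernel therefore has components in $\mathcal K$, and so is zero. We obtain an exact sequence
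$$0\to N\to N'\to C\to0.$$
The module $C$ is a quotient of $P_iX$, so it is bounded. Also $C_i=X\ne0$.

Let $l\ge i$. We have $qZ_l(N')\cong qZ_l(N)=0$, so $Z_l(N')$ lies in $\mathcal K_l$ and hence vanishes. Since $N$ is exact at $l$, the long exact sequence of the Euler complexes gives $Z_l(C)\cong Z_l(N')=0$. This contradicts (E3) in the top degree of $C$. Hence $\operatorname{Ext}^1(X,L)=0$.

**Step 5: conclusion.**

Let $\mathcal L_l$ be the Serre subcategory generated by the simple modules outside $\mathcal K_l$. By Step 4, $\mathcal C_l=\mathcal K_l\times\mathcal L_l$. The pair $\mathcal L$ is stable, since
$$\operatorname{Hom}(F_l\mathcal L_l,\mathcal K_{l+1})=\operatorname{Hom}(\mathcal L_l,F_{l+1}\mathcal K_{l+1})=0.$$
So $\operatorname{mod}A_M=\mathcal A_0$ is the product of the categories of triples with components in $\mathcal K$ and in $\mathcal L$. As $A_M$ is indecomposable, one factor is zero. If $\mathcal K=0$, then $M$ is non-degenerate by Step 1. If $\mathcal L=0$, then $M$ is nilpotent. ∎

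## 7. The hypotheses of Theorem A cannot be dropped

**Example 7.1 (a non-coherent noncommutative symmetric algebra).** Let $k$ be a field of characteristic 7 and let $\Gamma$ be the dihedral group of order 14. Choose a reflection $\sigma$ and put $e=(1+\sigma)/2$. Take
$$R_0=k\Gamma,\qquad R_1=k,\qquad M=k\Gamma e.$$
Since $k\Gamma$ is a symmetric algebra, the iterated duals alternate between $k\Gamma e$ and $ek\Gamma$. So $M$ has symmetric duals.

The simple $k\Gamma$-modules are the trivial module and the sign module. The projective module $ek\Gamma$ has dimension 7, so it is indecomposable. It has $\dim ek\Gamma e=4$ trivial composition factors and three sign factors. Thus $k\Gamma$ has a single block, and $A_M$ is indecomposable.

The functor $F_0X=Xe$ kills the sign module, so $M$ is degenerate.

The pair $(\ker F_0,0)$ is stable. Each category of the quotient chain has one simple object, and its functors multiply lengths alternately by 1 and 4. By (5.1) and Lemma 5.1, the quotient chain is non-degenerate. So $M$ is not nilpotent.

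By Theorem C, $\mathbb S^{nc}(M)$ is not coherent.

**Example 7.2 (coherent base rings do not suffice).** Soublin [So] constructed a commutative coherent ring $R$ for which $R[x]$ is not coherent. Let $M=R^2$ be the central bimodule. Identify each $M^{l*}$ successively with $R^2$ by the determinant pairing. The relations become $xy-yx$, so graded $\mathbb S$-modules are graded $R[x,y]$-modules. For $i\le j$ the module $\mathbb S_{ij}$ is free of positive rank, so $M$ is non-degenerate.

The exact functor $N\mapsto N[y^{-1}]_0$ takes finitely presented graded $R[x,y]$-modules to finitely presented $R[x]$-modules. Every finitely generated ideal of $R[x]$ is the image of a finitely generated homogeneous ideal. Coherence of $\mathbb S$ would therefore imply coherence of $R[x]$. Hence $\mathbb S$ is not coherent.

## References

- [BGP] I. N. Bernstein, I. M. Gelfand, V. A. Ponomarev, *Coxeter functors and Gabriel's theorem*, Russian Math. Surveys 28 (1973).
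- [BV] A. Bondal, M. Van den Bergh, *Generators and representability of functors in commutative and noncommutative geometry*, Mosc. Math. J. 3 (2003).
- [CE] K. Coulembier, P. Etingof, *N-spherical functors and tensor categories*, arXiv:2312.03972.
- [CN1] D. Chan, A. Nyman, *Species and non-commutative $\mathbb P^1$'s over non-algebraic bimodules*, arXiv:1510.04626.
- [CN2] D. Chan, A. Nyman, *A representation theoretic study of noncommutative symmetric algebras*, arXiv:1710.05868.
- [DKS] T. Dyckerhoff, M. Kapranov, V. Schechtman, *N-spherical functors and categorification of Euler's continuants*, arXiv:2306.13350.
- [HRS] D. Happel, I. Reiten, S. O. Smalø, *Tilting in abelian categories and quasitilted algebras*, Mem. Amer. Math. Soc. 120 (1996).
- [KS] M. Kashiwara, P. Schapira, *Categories and Sheaves*, Springer, 2006.
- [Mi1] H. Minamoto, *A noncommutative version of Beilinson's theorem*, J. Algebra 320 (2008).
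- [Mi2] H. Minamoto, *Ampleness of two-sided tilting complexes*, Int. Math. Res. Not. (2012).
- [Mi3] H. Minamoto, *A criterion of graded coherentness of tensor algebras and its application to higher dimensional Auslander–Reiten theory*, arXiv:1210.5437.
- [MOU] I. Mori, S. Okawa, K. Ueda, *Moduli of noncommutative Hirzebruch surfaces*, arXiv:1903.06457.
- [Ny] A. Nyman, *An abstract characterization of noncommutative projective lines*, arXiv:1704.04544.
- [Pi] D. Piontkovski, *Coherent algebras and noncommutative projective lines*, arXiv:math/0606279.
- [Ry] J. Ryder, *Coherent $I$-indexed algebras and noncommutative projective schemes*, arXiv:2507.13828.
- [So] J.-P. Soublin, *Anneaux et modules cohérents*, J. Algebra 15 (1970).
- [TP] L. de Thanhoffer de Völcsey, D. Presotto, *Homological properties of a certain noncommutative Del Pezzo surface*, arXiv:1503.03992.
- [VdB] M. Van den Bergh, *Non-commutative $\mathbb P^1$-bundles over commutative schemes*, Trans. Amer. Math. Soc. 364 (2012); arXiv:math/0102005.
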